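# Global anomalies of five-branes in non-orientable M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study M-theory on an eleven-dimensional pin$^+$ manifold, not necessarily orientable, with boundaries and five-branes. Global anomalies are known to cancel when space-time is spin, and also when it is non-orientable but has neither boundaries nor five-branes. We prove that they cancel for an arbitrary collection of disjoint boundaries and five-branes. The essential case is a five-brane with non-orientable normal bundle. The seven-manifolds that detect its anomaly need not bound, so cancellation does not follow from the anomaly polynomial. We find five generators of their bordism group and embed each in a closed twelve-manifold. In each case the gravitino contributes a primitive sixteenth root of unity, which the world-volume fields exactly compensate.

## 1. Introduction

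The anomaly of a $d$-dimensional theory is measured by a phase attached to manifolds of dimension $d+1$. On a mapping torus, this phase is the change of the partition function under a diffeomorphism or gauge transformation [1]. Locality leads to the stronger requirement that it be trivial on every manifold carrying the appropriate structure [2,3]. Once the perturbative anomalies cancel, the phase is a bordism invariant. If the bordism group vanishes nothing further needs checking. Otherwise the phase has to be computed on generators.

In M-theory, perturbative anomalies arise on space-time boundaries [4] and on five-branes [5,6]. For spin space-times, Henningson [7] expressed the corresponding global anomalies as topological invariants, and left open whether they vanish. His five-brane formula involves a counterterm that requires a topological restriction on the normal bundle. Freed, Harvey, Minasian and Moore [8] later found that the Chern-Simons interaction cancels the perturbative normal bundle anomaly without such a restriction.

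The spin case is now well understood. Freed and Moore [9] treated manifolds with boundary, building on [10]. Monnier [11,12] showed that the five-brane anomaly cancels whenever the relevant seven-manifold bounds, and the bordism group in question was shown to vanish in [13]. M-theory is also invariant under reflections, however, and should make sense on non-orientable manifolds. Freed and Hopkins [14] proved that it is anomaly free there in the absence of boundaries and five-branes. To our knowledge, five-branes with non-orientable normal bundle have not been treated.

Here we prove the statement that contains all these cases:

> *Let $Z$ be a compact pin$^+$ twelve-manifold with an $E_8$ bundle on its boundary, a closed seven-dimensional five-brane locus $W$ in its interior, and a compatible $C$-field on $Z\setminus W$. Then the phases due to the gravitino, the Chern-Simons interaction, the gauginos, the world-volume fermions and the chiral two-form multiply to one.*

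The formulas for the individual phases are the physical input, and we state each as it is needed. In section two, we remove the boundary by a short argument based on [14]. In section three, we construct the total five-brane anomaly and show that it is a bordism invariant. In section four, we find generators of the bordism group, which is now non-zero. In section five, we evaluate the anomaly on them.

## 2. Anomalies on pin$^+$ manifolds with boundary

The bulk fields are the metric, the three-form $C$ and the gravitino. Their anomalies are measured on a pin$^+$ twelve-manifold $Z$, for instance a mapping torus of space-time. We write $\ell$ for the orientation line bundle, $x=w_1(\ell)$, and $\tilde{\mathbb Z}$ for the integers twisted by $\ell$.

A $C$-field is a differential refinement of a lift $c\in H^4(Z;\tilde{\mathbb Z})$ of $w_4(Z)$ [10,14,15]. Its field strength $G$ is a closed $\ell$-valued four-form representing $c/2$. The differential cohomology group $\check H^4(Z;\tilde{\mathbb Z})$ acts simply transitively on gauge classes of $C$-fields. We write this action as $C\to C+y$; it shifts $G$ by the curvature of $y$.

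The pin$^+$ structure provides a quaternionic bundle $S$ of Clifford modules, of complex rank 64. For any Dirac operator we put $\xi=\frac12(\eta+\dim\ker)$. On a closed $Z$, the gravitino contributes
$$\rho(Z)=\exp\big(i\pi\,\xi_Z(TZ-2)\big),\tag{2.1}$$
where the operator acts on $S$ tensored with the indicated virtual bundle. This phase is independent of metrics and connections and is a pin$^+$ bordism invariant [14]. When $Z$ is spin, it equals $\exp\big(-\frac{i\pi}2\int_Z\hat A\,{\rm ch}(TZ-4)\big)$. The Chern-Simons interaction contributes $\exp(2\pi i\int_ZI_{12})$, with
$$I_{12}=\tfrac16G^3-G\,I_8,\qquad I_8=\tfrac1{48}\big(p_2-\tfrac14p_1^2\big).\tag{2.2}$$
The theorem of Freed and Hopkins [14] states that
$$\rho(Z)\exp\Big(2\pi i\int_ZI_{12}\Big)=1\tag{2.3}$$
for every closed pin$^+$ twelve-manifold with a $C$-field.

Now let $Z$ have a boundary $X$. The chiral boundary condition on the gravitino orients $X$, so $X$ is spin. It carries an $E_8$ bundle with adjoint bundle $V$, where $p_1(V)=60a$. The $C$-field restricts to the one determined by the gauge field and the metric, so that $G=a-\frac14p_1$ on $X$ [4,15]. The gauginos contribute $\exp(-i\pi\xi_X(V))$.

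Since $\Omega_{11}^{\rm Spin}(K(\mathbb Z,4))=0$ [16], $X$ bounds a spin manifold $B$ over which the $E_8$ bundle extends. For $B$, the gravitino phase including its boundary part is $\exp\big(-\frac{i\pi}2\int_B\hat A\,{\rm ch}(TB-4)\big)$ [7,9]. Locality requires this phase to be multiplicative under cutting and regluing along $X$. For $Z$ it must therefore be
$$\rho(Z)=\rho(Z\cup-B)\,\exp\Big(-\frac{i\pi}2\int_B\hat A\,{\rm ch}(TB-4)\Big).\tag{2.4}$$
This does not depend on $B$, because $Z\cup-B$ is bordant to the disjoint union of $Z\cup-B'$ and $B'\cup-B$.

The Dirac index on $B$ with coefficients in $V$ is even. By the Atiyah-Patodi-Singer theorem [17], we may thus replace $\xi_X(V)$ by $\int_B\hat A\,{\rm ch}(V)$ in the gaugino phase. For the $C$-field on $B$ with $G=a-\frac14p_1$, we have Witten's identity of twelve-forms [10]
$$I_{12}=\tfrac12\hat A\,{\rm ch}(V)+\tfrac14\hat A\,{\rm ch}(TB-4).\tag{2.5}$$
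Combining these facts gives
$$\rho(Z)\,e^{-i\pi\xi_X(V)}\,e^{2\pi i\int_ZI_{12}}=\rho(Z\cup-B)\,e^{2\pi i\int_{Z\cup-B}I_{12}}.\tag{2.6}$$

Without five-branes, the right-hand side is one by (2.3). This covers twisted interval bundles, which describe the heterotic string with the exchange of the two $E_8$ factors gauged. That theory was argued to be anomaly free in [18] by other means. Moreover, the derivation of (2.6) does not involve the interior of $Z$, so it remains valid when five-branes are present there. From now on we may take $Z$ to be closed.

## 3. Anomalies of five-branes with non-orientable normal bundle

The five-branes are represented by a closed seven-dimensional submanifold $W\subset Z$ with normal bundle $N$. As usual in anomaly inflow, the metric is smooth across $W$, while the $C$-field is defined on $Z\setminus W$ and has unit flux through the linking four-spheres. Since $G$ is $\ell$-valued, the flux orients $W$, and $\det N=\ell$. Stiefel-Whitney classes without an argument will be those of $W$. The pin$^+$ condition gives $w_2(N)=w_2$.

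Near $W$, we take the connection on $TZ$ to be pulled back from $TW\oplus N$. We take the $C$-field to be pulled back from the sphere bundle $S(N)$, with
$$G=\omega+G_W.\tag{3.1}$$
Here $\omega$ is half the Euler form of the vertical tangent bundle [8], and $G_W$ is a closed $\ell$-valued form on $W$.

By the Gysin sequence, $c$ is the sum of the vertical Euler class and a class $b\in H^4(W;\tilde{\mathbb Z})$. The Euler class reduces to $w_4(N)$, so the condition on $b$ is
$$b\equiv w_4(TW\oplus N)+w_4(N)=v_4+xw_3\pmod 2,\tag{3.2}$$
where $v_4=w_4+w_2^2$ is the Wu class. Every solution comes from a $C$-field, with $G_W$ any representative of $b/2$. The Gysin sequence also shows that $\check H^4(W;\tilde{\mathbb Z})$ acts simply transitively on the $C$-fields of the form (3.1). The twisted Bockstein $\beta$ reduces to $Sq^1+x$, so the term $xw_3$ is the reduction of the torsion class
$$y_0=\beta(xw_2).\tag{3.3}$$

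These data make sense in any dimension and without reference to $Z$. We call an oriented Riemannian manifold $W$ a *five-brane manifold* if it has a rank five bundle $N$ with connection and a pin$^+$ structure on $TW\oplus N$. Let $\Omega_7$ be the bordism group of closed five-brane seven-manifolds. Let $\Omega_7^C$ be the group obtained when a $C$-field of the form (3.1) is included.

The bulk contribution to the anomaly is
$$\Phi(W,C)=\rho(Z)\exp\Big(2\pi i\int_{Z\setminus W}I_{12}\Big).\tag{3.4}$$
The integrand vanishes near $W$, where it is pulled back from an eleven-manifold. The result depends only on the data on $W$. Indeed, given two choices $Z$ and $Z'$, remove a tubular neighborhood of $W$ from each and glue the complements. This gives a closed manifold with a $C$-field and no five-brane, which is pin$^+$ bordant to $Z\sqcup-Z'$. By (2.3), the two values of (3.4) agree.

Next let $U$ be a bordism, with $C$-field, such that $\partial U=W\sqcup-W'$. Replace the neighborhood of $W$ in $Z$ by the sphere bundle over $U$, followed by the disc bundle over $W'$. The result contains $W'$ and is pin$^+$ bordant to $Z$. Hence
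$$\Phi(W,C)=\Phi(W',C')\exp\Big(-2\pi i\int_UJ_8\Big),\tag{3.5}$$
where $J_8$ is the fiber integral of $I_{12}$. The sign in (3.5) fixes our convention for how the flux orients $W$. The fiber integrals of $\omega^2$ and $\omega^3$ are $0$ and $\frac14p_2(N)$ [19], so
$$J_8=\tfrac1{24}p_2(N)-I_8(TU\oplus N)+\tfrac12G_W^2=\tfrac12\hat A(TU)\,{\rm ch}\,\Delta(N)-\tfrac18L_8+\tfrac12G_W^2.\tag{3.6}$$
Here $L_8$ is the Hirzebruch form and $\Delta$ denotes the spinor representation. The second equality is the perturbative anomaly cancellation of [6,8].

The classes that occur in some $Z$ thus form a subgroup $\Omega_7^{\rm emb}\subset\Omega_7^C$. Since $U(1)$ is divisible, $\Phi$ extends to all closed five-brane seven-manifolds with $C$-field, so as to obey (3.5) and be multiplicative under disjoint union. The extension is unique up to a character of $\Omega_7^C/\Omega_7^{\rm emb}$. We fix an arbitrary one; section five will show that there is only one.

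We turn to the world-volume fields. The fermions are Goldstone fermions for supersymmetry, so they are built from the same bundle $S$ as the gravitino. Clifford multiplication by the volume element of $W$ splits $S|_W=S_+\oplus S_-$, and the fermions contribute
$$\alpha_F=\exp\big(i\pi\,\xi_W(S_+)\big).\tag{3.7}$$

To identify $S_+$, note that $O(5)=SO(5)\times\mathbb Z_2$ and that the lifts of $-1\in O(5)$ to ${\rm Pin}^+$ have order two. One of them acts trivially on $S_+$. A pin$^+$ structure on $TW\oplus N$ is therefore the same as a spin structure on $TW\oplus N'$, where $N'=N\otimes\ell$ is oriented, and $S_+=\Delta(TW)\otimes\Delta(N')$. On an eight-manifold this bundle is quaternionic, so its index is even. The chirality $S_+$ is the one for which
$$\xi_{\partial U}(S_+)\equiv\int_U\hat A\,{\rm ch}\,\Delta(N)\pmod 2.\tag{3.8}$$

The chiral two-form is twisted by $\ell$. Its definition requires a quadratic refinement of the pairing on $\check H^4(W;\tilde{\mathbb Z})$. Invariance under gauge transformations of $C$ dictates that this refinement is the one supplied by the bulk [6,20,21]. We accordingly define $q$ by
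$$\Phi(W,C+y)=\Phi(W,C)\,e^{-2\pi i\,q(y)}.\tag{3.9}$$

To see that $q$ is a quadratic refinement, consider
$$q(y+y')-q(y)-q(y')-\int_Wy\cup y'.$$
By (3.5) and (3.6), this is a bordism invariant of $(W,C,y,y')$, and it vanishes if $y$ or $y'$ does. The product of two copies of $K(\mathbb Z,4)$ differs from their wedge only by cells of dimension at least eight. Applying this fiberwise, we see that such configurations generate the seven-dimensional bordism group. The expression is therefore always zero.

The anomaly of the two-form is the phase of the Gaussian integral of $e^{-2\pi iq(y)}$ [22,23]. The stationary points are the $y$ for which $C+y$ has $G_W=0$. Such $C$-fields exist, since $v_4=0$ in seven dimensions and we can take $b=y_0$. Their connected components are permuted simply transitively by
$$T={\rm Tors}\,H^4(W;\tilde{\mathbb Z}).$$
By (3.5) applied to a cylinder, $\Phi$ is constant on each component. The anomaly is
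$$\alpha_B=e^{-2\pi i\,\eta_W/8}\;|T|^{-1/2}\sum_ye^{-2\pi i\,q(y)},\tag{3.10}$$
with one term for each component. Here $\eta_W$ is the $\eta$-invariant of the signature operator with coefficients in $\ell$. It is normalized so that the twisted signature of a bounding manifold $U$ is $\sigma=\int_UL_8-\eta_W$ [17].

The total anomaly $\mathcal A=\Phi\,\alpha_F\,\alpha_B$ is thus
$$\mathcal A(W)=e^{i\pi\xi_W(S_+)}\;e^{-2\pi i\,\eta_W/8}\;|T|^{-1/2}\sum_{C':\,G_W=0}\Phi(W,C').\tag{3.11}$$
It no longer depends on the $C$-field with which we started.

We now show that $\mathcal A(W)=1$ whenever $W$ bounds a five-brane manifold $U$, even if no $C$-field is given on $U$. The argument adapts that of Brumfiel and Morgan [24] to twisted coefficients. Let $H\subset H^4(U;\tilde{\mathbb Z})$ consist of the classes whose restriction to $W$ is torsion.

First, $v_4(U)$ is the reduction of an element of $H$. By Poincaré duality, it suffices to show that $v_4\cdot z=z^2$ vanishes for every $z\in H^4(U,W;\mathbb Z_2)$ that pairs trivially with $H$. Such a $z$ pairs trivially with all torsion classes. Then $\beta z$ has trivial linking numbers and is zero, so $z$ lifts to $H^4(U,W;\tilde{\mathbb Z})$. The image of this lift lies in $H$, which gives $z^2=0$.

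Adding the torsion class (3.3), we obtain a solution $b\in H$ of (3.2) on $U$. Hence $U$ carries a $C$-field whose boundary value $C_0$ has $G_W=0$. We use $C_0$ as the origin in (3.9).

Let $\Lambda$ be the image of $H^4(U,W;\tilde{\mathbb Z})$ in $H$ modulo torsion. It is a non-degenerate lattice of signature $\sigma$. Its dual $\Lambda^*$ is $H$ modulo torsion, and $b$ is a characteristic covector. Let $T_1\subset T$ be the image of $H$, and $T_0\subset T_1$ the image of its torsion subgroup. Duality and the exact sequence of the pair $(U,W)$ give
$$T_1=T_0^\perp,\qquad T_1/T_0=\Lambda^*/\Lambda,$$
where $\perp$ refers to the linking form on $T$.

Elements of $T_0$ extend to flat classes on $U$, so $q$ vanishes on them. Summing over a coset of $T_0$ therefore gives zero unless the coset lies in $T_1$. For the restriction of $v\in H$, equation (3.5) gives
$$\Phi(W,C_0+v)=\exp\Big(-2\pi i\int_U\big(J_8-\tfrac12G_W^2\big)\Big)\;e^{-i\pi(v+b/2)^2}.$$
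We now use $|T|=|T_0|^2\,|\Lambda^*/\Lambda|$ and van der Blij's formula [25],
$$\sum_{v\in\Lambda^*/\Lambda}e^{-i\pi(v+b/2)^2}=|\Lambda^*/\Lambda|^{1/2}\,e^{-2\pi i\sigma/8}.$$
Together with (3.6), they yield
$$\mathcal A(W)=\exp\Big(i\pi\Big[\xi_W(S_+)-\int_U\hat A\,{\rm ch}\,\Delta(N)\Big]\Big)\exp\Big(\frac{2\pi i}8\Big[\int_UL_8-\eta_W-\sigma\Big]\Big)=1.\tag{3.12}$$

Since $\mathcal A$ is multiplicative under disjoint union, it is a homomorphism $\Omega_7\to\mathbb C^*$. For oriented $N$, equation (3.12) is essentially the result of [11].

## 4. Five-brane manifolds that do not bound

A five-brane manifold amounts to an oriented rank five bundle $N'$, a spin structure on $TW\oplus N'$, and an arbitrary line bundle $\ell$. Hence $\Omega_7=M_7(B\mathbb Z_2)$, where
$$M=M{\rm Spin}\wedge\Sigma^{-5}MSO(5).$$
After inverting 2, this group becomes $\Omega_7^{SO}(BSO(5))[\frac12]=0$, so we may work at the prime 2.

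Consider $S^4=\mathbb{HP}^1$, with $N'$ the sum of a trivial line and the normal bundle of $\mathbb{HP}^1$ in $\mathbb{HP}^2$. Multiplication by this manifold defines a map $\Sigma^4M{\rm Spin}\to M$. Let $E$ be its cofiber. The classes $1$, $p_1(TW)$, $w_2w_3$ and $w_2w_4(N')$ vanish on $\Sigma^4M{\rm Spin}$, so they define a map
$$E\longrightarrow H\mathbb Z\vee\Sigma^4H\mathbb Z\vee\Sigma^5H\mathbb Z_2\vee\Sigma^6H\mathbb Z_2.\tag{4.1}$$
We claim that it is an isomorphism on 2-local homotopy groups through degree seven.

Let $A$ be the Steenrod algebra and $A_1$ the subalgebra generated by $Sq^1$ and $Sq^2$. The mod 2 cohomology of $M{\rm Spin}$ contains $A\otimes_{A_1}\mathbb Z_2$ and coincides with it below degree eight [26]. The cohomology of $\Sigma^{-5}MSO(5)$ is $\mathbb Z_2[w_2,w_3,w_4,w_5]\Theta$, with $\Theta$ the Thom class. In this computation the $w_i$ are the classes of $N'$; for $i=2,3$ they agree with those of $W$.

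The only monomial that is non-zero on our $S^4$ is $w_4\Theta$. Let $Q$ be the span of all the others. Then $H^*(E;\mathbb Z_2)$ agrees with $A\otimes_{A_1}Q$ below degree eight and contains it in degree eight. The Wu formula gives the following table, where $\Theta$ is suppressed and entries of degree above eight are left blank.

| class | $Sq^1$ | $Sq^2$ | $Sq^1Sq^2$ | $Sq^2Sq^1$ |
|---|---|---|---|---|
| $1$ | $0$ | $w_2$ | $w_3$ | $0$ |
| $w_2^2$ | $0$ | $w_2^3+w_3^2$ | $w_2^2w_3$ | $0$ |
| $w_2w_3$ | $w_3^2$ | $w_2^2w_3+w_2w_5$ | $w_3w_5$ | $w_2w_3^2$ |
| $w_2w_4$ | $w_3w_4+w_2w_5$ | $w_2^2w_4+w_3w_5$ | | |

In addition, $Sq^2Sq^1Sq^2\Theta=w_5\Theta$. The non-zero classes listed are linearly independent. They span $Q$ in degrees $0,\dots,7$, where its dimensions are $1,0,1,1,1,2,3,3$. The resulting map
$$A_1/A_1Sq^1\ \oplus\ \Sigma^4A_1/A_1Sq^1\ \oplus\ \Sigma^5A_1\ \oplus\ \Sigma^6A_1\longrightarrow Q$$
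is therefore bijective through degree seven and injective in degree eight. Since $A$ is free over $A_1$ and $p_1(TW)$ reduces to $w_2^2$, the same holds for (4.1) in mod 2 cohomology. This proves the claim.

It follows that $E_7(B\mathbb Z_2)=\mathbb Z_2^4$, and we get an exact sequence
$$\mathbb Z_8=\Omega_3^{\rm Spin}(B\mathbb Z_2)\xrightarrow{\ \times S^4\ }\Omega_7\xrightarrow{\ n\ }\mathbb Z_2^4,\tag{4.2}$$
with
$$n=\int_W\big(x^7,\ x^3w_2^2,\ x^2w_2w_3,\ xw_2w_4(N')\big).$$
The group $\mathbb Z_8$ is generated by $\mathbb{RP}^3$ with either spin structure. In particular $\Omega_7$ is finite, so $|\mathcal A|=1$.

We now give generators, each embedded in a closed twelve-manifold. The first is $\mathbb{RP}^7\subset\mathbb{RP}^{12}$, for which $N=5\ell$. The other four are
$$W(\tau,F)=(S^3\times F)/\mathbb Z_2\ \subset\ Z(\tau)=(S^4\times\mathbb{HP}^2)/\mathbb Z_2.\tag{4.3}$$
The group acts antipodally on the spheres. On $\mathbb{HP}^2$ it acts by $\tau$, which is either the identity or left multiplication by the quaternion $j$. The involution $j$ comes from $Sp(3)$ and has a fixed set of codimension four, so its lift to spinors has order two. Thus $Z(\tau)$ is pin$^+$.

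The submanifold $F$ is $\mathbb{HP}^1$ or $\mathbb{CP}^2$. Each is totally geodesic, invariant under $\tau$, and dual to a generator $u$ of $H^4(\mathbb{HP}^2;\mathbb Z)$, so $F\cdot F=1$. We denote its normal bundle by $N_F$. The characteristic numbers are as follows.

| $W$ | $w_2$ | $w_3$ | $n$ |
|---|---|---|---|
| $\mathbb{RP}^7$ | $0$ | $0$ | $(1,0,0,0)$ |
| $W(1,\mathbb{HP}^1)$ | $0$ | $0$ | $(0,0,0,0)$ |
| $W(1,\mathbb{CP}^2)$ | $h$ | $0$ | $(0,1,0,*)$ |
| $W(j,\mathbb{CP}^2)$ | $h+x^2$ | $xh$ | $(0,1,1,*)$ |
| $W(j,\mathbb{HP}^1)$ | $x^2$ | $0$ | $(0,0,0,1)$ |

Here $h$ is the hyperplane class, and the starred entries are not needed. Since $j$ acts on $\mathbb{CP}^2$ by conjugation, $W(j,\mathbb{CP}^2)$ is a Dold manifold, with total Stiefel-Whitney class $(1+x)^3(1+x+h)^3$ [27]. On $\mathbb{HP}^1$, $j$ is a rotation by $\pi$, so $W(j,\mathbb{HP}^1)$ is the sphere bundle of $3\oplus2\ell$ over $\mathbb{RP}^3$. Its last number is $\int x^3w_4(N')=F\cdot F$.

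For $W(1,\mathbb{HP}^1)=\mathbb{RP}^3\times S^4$ we have $N'=1\oplus(\ell\otimes N_F)$. The bundle $N_F$ is a quaternionic line bundle and $\ell\otimes\mathbb H$ is trivial on $\mathbb{RP}^3$, so $\ell\otimes N_F\cong N_F$. This manifold therefore generates the kernel of $n$. The other four have linearly independent values of $n$. Hence the five manifolds generate $\Omega_7$.

## 5. Anomalies of the generators

We begin with the $C$-fields and the Chern-Simons integrals. In each example, let $r$ be a reflection of the covering sphere in a coordinate that lies along $W$. It reverses the orientations of $W$ and of the double cover of $Z$, and it preserves $\ell$. Hence $\eta_W=0$. We choose the connection on $TZ$ to be invariant under $r$.

The complement $\mathbb{RP}^{12}\setminus\mathbb{RP}^7$ projects onto $\mathbb{RP}^4$. Let $c$ be the pullback of the generator of $H^4(\mathbb{RP}^4;\tilde{\mathbb Z})$, which reduces to $x^4=w_4(\mathbb{RP}^{12})$. Let $G$ be the pullback of the round volume form with total flux $\frac12$. A linking sphere covers $\mathbb{RP}^4$ twice, so it carries unit flux, and $G_W=0$. The form $I_{12}$ is invariant under $r$, so its integral vanishes.

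For (4.3), put $\hat F=(S^4\times F)/\mathbb Z_2$. Both $\hat F\setminus W$ and a fiber $\mathbb{HP}^2$ away from $W$ are oriented, so they are dual to twisted classes on $Z\setminus W$. Let $c$ be the first of these classes plus $\nu$ times the second. The difference between $w_4(Z)$ and the mod 2 dual of $\hat F$ vanishes on the fiber, and so is a multiple of $x^4$. We can therefore choose $\nu\in\{0,1\}$ such that $c$ lifts $w_4(Z)$.

On the double cover we can then take
$$G=G_0+\nu\,\mu,\tag{5.1}$$
where $\mu$ is a four-form on $S^4$ of integral one, supported near the poles. The form $G_0$ is pulled back by the height function from $([-1,1]\times\mathbb{HP}^2)\setminus(0\times F)$. It equals $\pm u/2$ near the poles and $\omega$ near $W$. The latter choice is possible because, on $S(1\oplus N_F)$, the two polar sections are together dual to the vertical Euler class. In particular $G_W=0$.

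The terms of $I_{12}$ that do not contain $\mu$ are invariant under $r$ and integrate to zero. Since $p_1=2u$ and $p_2=7u^2$ on $\mathbb{HP}^2$, the remaining terms give
$$\nu\int_{\mathbb{HP}^2}\Big(\frac{u^2}8-I_8\Big)=\nu\Big(\frac18-\frac{7-1}{48}\Big)=0.\tag{5.2}$$
Thus every generator has a $C$-field $C_0$ with $G_W=0$ and $\Phi(W,C_0)=\rho(Z)$.

Next we compute the $\xi$-invariants, by methods similar to those of [14,28]. For $k=4$ or $12$, spinors on $S^k$ can be written as functions with values in a fixed space of dimension $2^{k/2}$, the constant functions being Killing spinors. Restrict this bundle to a great sphere $S^m$, with $m\le k$. The Dirac operator has eigenvalues $\pm(\frac m2+l)$, $l\geq0$, with multiplicity $2^{k/2}\binom{m+l-1}l$ and parity $\pm(-1)^l$ [29]. Give $\mathbb{RP}^k$ the pin$^+$ structure whose pinors are the even functions. Then
$$\xi(\mathbb{RP}^m)=\frac{2^{k/2}}2\sum_{l\ge0}(-1)^l\binom{m+l-1}l\Big(\frac m2+l\Big)^{-s}\bigg|_{s=0}=2^{k/2-m-1}.\tag{5.3}$$
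Tensoring with $\ell$ selects the odd functions and reverses the sign. For odd $m$, a rotation of $S^k$ that reflects $S^m$ exchanges the two eigenbundles of the volume element. Each of them therefore carries half of (5.3).

On $\mathbb{RP}^{12}$ we have $TZ-2=13\ell-3$, so
$$\xi_Z(TZ-2)=\frac{-13-3}{128}=-\frac18,\qquad\xi_W(S_+)=\frac12\cdot\frac14=\frac18.\tag{5.4}$$

On the quotients (4.3), each Dirac operator has the form $D_1\otimes\gamma+1\otimes D_2$. Here $D_1$ acts on the sphere and $\gamma$ is the chirality operator of $\mathbb{HP}^2$. The non-zero modes of $D_2$ contribute symmetric pairs of eigenvalues. So $\xi$ is the invariant of $D_1$ on the projective space times ${\rm tr}(\gamma\tau\,|\ker D_2)$.

For the gravitino, $TZ-2=T\mathbb{HP}^2+5\ell-3$. There are no harmonic spinors on $\mathbb{HP}^2$, since its scalar curvature is positive. The Dirac index with coefficients in $T\mathbb{HP}^2$ is $\int(37p_1^2-124p_2)/720=-1$. By the rigidity theorem [30], the corresponding equivariant index is constant on $Sp(3)$. For both choices of $\tau$ we obtain
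$$\xi_Z(TZ-2)=-\tfrac18.\tag{5.5}$$

On $W(\tau,F)$, the bundle $S_+$ pairs each eigenbundle on $S^3$ with one chirality of $\Delta(N_F)$. Both eigenbundles have $\xi=\frac18$, so
$$\xi_W(S_+)=\frac t8,\qquad t={\rm tr}(\gamma\tau\,|\ker D_F),\tag{5.6}$$
where $D_F$ acts on $\Delta(TF)\otimes\Delta(N_F)$. For $\tau=1$, the index theorem gives $t=F\cdot F=1$. For $\tau=j$ there are two cases.

* If $F=\mathbb{HP}^1$, then $\Delta(N_F)$ is the sum of a trivial bundle and the charge one instanton bundle. There is exactly one zero mode [31]. It is invariant under the connected semisimple group $Sp(2)\times Sp(1)$, which contains $j$. Hence $t=1$.
* If $F=\mathbb{CP}^2$, then $N_F=T^*F\otimes\mathcal O(2)$, and $D_F$ is the Dolbeault operator with coefficients in $\mathcal O(-2)\oplus T^*F\oplus\mathcal O(-1)$. The only cohomology is $H^1(F,T^*F)=\mathbb C$. Hence $t=\pm1$.

It remains to determine $T$. The groups $H^p(\mathbb{RP}^m;\tilde{\mathbb Z})$ vanish for $m$ odd and $p$ even. So $T=0$ for $\mathbb{RP}^7$. By the Serre spectral sequence over $\mathbb{RP}^3$, also $T=0$ whenever $\tau$ acts trivially on $H^*(F;\mathbb Z)$. For these four generators the sum in (3.11) has a single term, and
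$$\mathcal A(W)=e^{i\pi/8}\,e^{-i\pi/8}=1.\tag{5.7}$$

For the Dold manifold $P=W(j,\mathbb{CP}^2)$, the only contribution to $H^4(P;\tilde{\mathbb Z})$ is $H^2(\mathbb{RP}^3;\mathbb Z)\cdot h=\mathbb Z_2$. The class $y_0$ is non-zero because $xw_3\ne0$, so $T=\{0,y_0\}$ and
$$\mathcal A(P)=e^{i\pi(t-1)/8}\;\frac{1+e^{-2\pi i\,q(y_0)}}{\sqrt2}.\tag{5.8}$$
Since $|\mathcal A|=1$, the last factor is $e^{\pm i\pi/4}$. Thus $\mathcal A(P)$ is one of $e^{i\pi/4}$, $e^{-i\pi/4}$, $1$ and $-i$. On the other hand, $2[P]$ lies in the kernel of $n$, so it is a multiple of $[W(1,\mathbb{HP}^1)]$. By (5.7), $\mathcal A(P)^2=1$. The only possibility is $\mathcal A(P)=1$.

The anomaly is therefore trivial on all five generators, and
$$\mathcal A(W)=1\tag{5.9}$$
for every closed five-brane seven-manifold. Together with (2.6), this proves the statement made in the introduction.

We still have to show that the extension of $\Phi$ chosen in section three is unique. We saw there that every five-brane manifold of dimension seven or eight carries a $C$-field. So $\Omega_7^C\to\Omega_7$ is onto, and its kernel is generated by the differences $[W,C+y]-[W,C]$. These come from the bordism group of triples $(W,C,y)$ relative to those with $y=0$.

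The classifying space for five-brane manifolds with $C$-field maps to $BSO\times B\mathbb Z_2$ with a 3-connected fiber, built from $B{\rm Spin}(5)$ and $K(\mathbb Z,4)$. The relative group is therefore $H_7(K(\mathbb Z,4)_{h\mathbb Z_2},B\mathbb Z_2;\mathbb Z)$, where $\mathbb Z_2$ acts by a sign. The homology of $K(\mathbb Z,4)$ in degrees four to seven is $\mathbb Z,0,\mathbb Z_2,0$, and $H_3(\mathbb Z_2;\tilde{\mathbb Z})=0$. So the relative group has order at most two. It is generated by $(P,C_0,y_0)$, on which the invariant $\int xw_2\,y$ is non-zero.

Hence $\Omega_7^C$ is generated by our five embedded examples and $(P,C_0+y_0)$. Equation (5.9) holds for every extension of $\Phi$, and by (5.8) it determines $\Phi(P,C_0+y_0)$. Thus $\Omega_7^C/\Omega_7^{\rm emb}$ has no non-trivial character. Every closed five-brane seven-manifold with $C$-field therefore occurs in some closed twelve-manifold, and the quadratic refinement (3.9) involves no choice.

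The cancellation (5.9) constrains data that the anomaly polynomial does not see. Had the world-volume fermions taken values in $S_+\otimes\ell$, the perturbative anomaly would be the same, but (5.4) would give $\mathcal A(\mathbb{RP}^7)=e^{-i\pi/4}$. The same example has $w_5(N)=x^5\neq0$. So the Euler class of the normal bundle, which must vanish in the oriented case [11], is allowed to be non-zero here.

We have not treated five-branes that coincide, intersect or meet the boundary, nor membranes or orbifold planes. As in [14], we have shown that the anomaly is trivial, but have not selected a preferred trivialization of it.
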